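\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hS}{\widehat{\Sigma}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Large deviations of Tyler's estimator, tail thresholds and a conjecture of McCullagh}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large deviations of the maximum likelihood estimator of the location and scale of a Cauchy distribution, and of its multivariate extension, Tyler's estimator of shape. The rate function is the entropic distance to the probability measures with vanishing moment. This proves a conjecture of Akaoka, Okamura and Otobe. The rate is strictly smaller than the Kullback--Leibler divergence at every point other than the true parameter, which disproves a conjecture of McCullagh from 1996. We also obtain matching upper and lower bounds for the density of the estimator on the whole parameter space, in every dimension $d$ and for every fixed sample size $n>d$. The tail exponents are the codimensions of the loci of unstable configurations, in the sense of Geometric Invariant Theory. Logarithmic factors occur in the density precisely when $n-d$ is a divisor of $d$ greater than one. As an application we decide which moments of the estimator exist.
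\end{abstract}

\maketitle

\section{Introduction}

How likely is an estimator to land far from the parameter that it estimates? In Bahadur's theory of efficiency, the Kullback--Leibler divergence bounds the exponential rate at which such errors can become rare as the sample grows. Maximum likelihood attains the bound in convex exponential families, but need not do so in general \cite{k-k}. A standard test case is the Cauchy family, with both location and scale unknown. Its likelihood has a unique maximum for any $n\geq3$ distinct observations \cite{co}. There are closed formulas for the maximizer when $n=3,4$ \cite{fe}, but already for $n=5$ it cannot be expressed by radicals \cite{o-o}.

The likelihood equation does, however, have a geometric meaning for every $n$. It selects a projective transformation that moves the sample into the zero set of a moment map. The same is true of Tyler's estimator \cite{ty}, a basic robust substitute for the sample covariance matrix. We use this description to find the size of the density of the estimator in two regimes: at a fixed point as $n\rightarrow\infty$, and on the whole parameter space for fixed $n$.

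\subsection{The Cauchy case}

Following McCullagh \cite{mc}, we combine location and scale into a point $\theta$ of the upper half-plane $\mathbb{H}$, so that the Cauchy density is $\im\theta/(\pi|x-\theta|^{2})$. Let $\hat{\theta}_{n}$ be the maximum likelihood estimator based on $n\geq3$ independent observations. With respect to hyperbolic area divided by $4\pi$, its density at $\gamma\in\mathbb{H}$ is a function $p_{n}(\chi)$ of the M\"obius invariant
\[
\chi\coloneqq\frac{|\gamma-\theta|^{2}}{4\im\gamma\,\im\theta}.
\]
McCullagh found the exact densities
\begin{equation}
p_{3}(\chi)=\frac{3\sqrt{3}}{\pi(1+3\chi+3\chi^{2})},\qquad p_{4}(\chi)=\frac{12\log(1+2\chi)}{\pi^{2}\chi(1+\chi)(1+2\chi)},\label{eq:exact}
\end{equation}
and gave approximations for $n\geq5$. The Kullback--Leibler divergence between the two Cauchy laws is $\log(1+\chi)$. He showed that $\liminf n^{-1}\log p_{n}(\chi)\geq-\log(1+\chi)$ and conjectured that this is the true exponential rate (see \cite[p.~801 and formula (18)]{mc} and the account in \cite[Section 3]{a-o-o}, which we follow):

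\begin{conjecture}[McCullagh]
\label{conj:mc}For every $\chi\geq0$, $\lim_{n\rightarrow\infty}n^{-1}\log p_{n}(\chi)=-\log(1+\chi)$.
\end{conjecture}

Another candidate for the rate comes from Arcones' large deviation theorem for M-estimators \cite{ar}:
\begin{equation}
I(\chi)\coloneqq-\inf_{\lambda\in\mathbb{C}}\log\E_{\theta}\exp\re\left(\lambda\frac{x-\gamma}{x-\bar{\gamma}}\right).\label{eq:I Cauchy}
\end{equation}
Akaoka, Okamura and Otobe \cite[Section 3]{a-o-o} observed that the hypotheses of that theorem fail for the Cauchy family, and conjectured that its conclusion nevertheless holds:

\begin{conjecture}[Akaoka--Okamura--Otobe]
\label{conj:aoo}The estimators $\hat{\theta}_{n}$ satisfy a Large Deviation Principle (LDP) on $\mathbb{H}$ with speed $n$ and rate function $I$.
\end{conjecture}

They also suggested that $I$ might be the limit of $-n^{-1}\log p_{n}$. Our first result settles both conjectures, and gives the decay of $p_{n}$ for each $n$. We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants.

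\begin{thm}
\label{thm:Cauchy}Conjecture \ref{conj:aoo} holds, and Conjecture \ref{conj:mc} fails for every $\chi>0$. More precisely:
\begin{enumerate}
\item For each $\chi\geq0$ there is $c(\chi)>0$ such that $p_{n}(\chi)\sim c(\chi)\,n\,e^{-nI(\chi)}$ as $n\rightarrow\infty$.
\item The function $I$ is continuous and non-decreasing, and $I(\chi)<\log(1+\chi)$ when $\chi>0$. Moreover,
\[
I(\chi)=\log(1+\chi)-\tfrac{1}{4}\chi^{2}+O(\chi^{3})\quad(\chi\rightarrow0),\qquad I(\chi)\sim\tfrac{1}{2}\log\chi\quad(\chi\rightarrow\infty).
\]
\item For fixed $n\geq3$, uniformly in $\chi\geq0$,
\[
p_{n}(\chi)\asymp(1+\chi)^{-\lfloor n/2\rfloor-1}\quad\text{if }n\neq4,\qquad p_{4}(\chi)\asymp(1+\chi)^{-3}\log(2+\chi).
\]
\end{enumerate}
\end{thm}

Thus the logarithm in \eqref{eq:exact} occurs for no other sample size. It is shown in \cite{a-o-o} that $\hat{\theta}_{n}$ attains Bahadur's bound in the limit of small errors $\epsilon$, and it is asked there whether the bound is attained for fixed $\epsilon$. The answer is no:

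\begin{cor}
\label{cor:Cauchy}Given $\epsilon>0$, set $\chi_{\epsilon}\coloneqq\epsilon^{2}/\left(4\im\theta\,(\im\theta+\epsilon)\right)$. Then
\[
\lim_{n\rightarrow\infty}n^{-1}\log\Prob\big(|\hat{\theta}_{n}-\theta|>\epsilon\big)=-I(\chi_{\epsilon})>-\log(1+\chi_{\epsilon}).
\]
Moreover, for $n\geq3$ and $s>0$, $\E|\hat{\theta}_{n}-\theta|^{s}<\infty$ iff $s<\lfloor n/2\rfloor+1$.
\end{cor}

\subsection{Tyler's estimator and the entropic rate function}

Fix $d\geq2$. Let $X$ be the space of lines in $\R^{d}$, with its rotation invariant probability measure $\mu_{0}$, and let $\cS$ be the space of positive definite symmetric $d\times d$ matrices of determinant one. For $\Sigma\in\cS$ denote by $\mu_{\Sigma}$ the law of the line spanned by a centered Gaussian vector with covariance $\Sigma$. Given $n>d$ points $x_{1},\dots,x_{n}$ of $X$ in general position, \emph{Tyler's estimator} is the unique solution $\hS\in\cS$ of
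\begin{equation}
\hS=\frac{d}{n}\sum_{i=1}^{n}\frac{x_{i}x_{i}^{T}}{x_{i}^{T}\hS^{-1}x_{i}}.\label{eq:Tyler}
\end{equation}
It is the maximum likelihood estimator for the family $\mu_{\Sigma}$, which in an affine chart is the Cauchy family on $\R^{d-1}$ \cite{a-m-r}. Its law is the same for all centered elliptical distributions with a given shape and no mass at the origin. By equivariance we may assume that the true shape is the identity, so that the $x_{i}$ are independent with law $\mu_{0}$. We denote by $p_{n}$ the continuous density of $\hS$ with respect to the invariant measure on $\cS$, normalized as in Section \ref{subsec:Setup}.

Let $\mathfrak{p}$ be the space of trace-free symmetric matrices, with scalar product $\tr(YY')$ and dimension $r\coloneqq d(d+1)/2-1$. The \emph{moment map} is
\[
\m\colon X\rightarrow\mathfrak{p},\qquad\m(x)\coloneqq\frac{xx^{T}}{|x|^{2}}-\frac{1}{d}\mathrm{Id}.
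\]
Writing $D(\cdot|\cdot)$ for relative entropy, we set
\begin{equation}
I(\Sigma)\coloneqq\inf\left\{ D(\nu|\mu_{\Sigma^{-1}})\colon\nu\text{ a probability measure on }X,\ \int_{X}\m\,d\nu=0\right\} .\label{eq:def I}
\end{equation}

\begin{thm}
\label{thm:large n}For each $\Sigma\in\cS$ there is $c(\Sigma)>0$, given by formula \eqref{eq:c}, such that
\begin{equation}
p_{n}(\Sigma)\sim c(\Sigma)\,n^{r/2}e^{-nI(\Sigma)},\qquad n\rightarrow\infty.\label{eq:sharp}
\end{equation}
The estimators $\hS$ satisfy an LDP on $\cS$ with speed $n$ and rate function $I$, which is continuous and has compact sublevel sets. Moreover, $I(\Sigma)<D(\mu_{\Sigma}|\mu_{0})$ unless $\Sigma=\mathrm{Id}$.
\end{thm}

\subsection{Fixed sample size and tail thresholds}

Denote by $\lambda_{1}\geq\dots\geq\lambda_{d}$ the eigenvalues of $\Sigma$ and set, for $1\leq q\leq d-1$,
\[
t_{q}\coloneqq\frac{1}{2}\log\frac{\lambda_{q}}{\lambda_{q+1}},\qquad N_{q}\coloneqq\left\lfloor \frac{qn}{d}\right\rfloor +1,\qquad\kappa_{q}\coloneqq(d-q)(N_{q}-q).
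\]
In the language of Geometric Invariant Theory, $N_{q}$ is the smallest number of points which make a configuration unstable by lying in a $q$-dimensional subspace. The codimension in $X^{n}$ of the locus where this happens is $\kappa_{q}$. Define
\[
\Pi(t)\coloneqq\prod_{j=1}^{n-d-1}\Big(1+\min_{1\leq l\leq j}t_{ld/(n-d)}\Big)\quad\text{if }n-d\text{ divides }d,\qquad\Pi(t)\coloneqq1\quad\text{otherwise.}
\]
Our main result for finite samples is the following.

\begin{thm}
\label{thm:fixed n}Let $n>d\geq2$. Then, on all of $\cS$ and with constants depending only on $n$ and $d$,
\[
p_{n}(\Sigma)\asymp\Pi(t)\exp\Big(-\sum_{q=1}^{d-1}(d-q)N_{q}t_{q}\Big).
\]
\end{thm}

The invariant measure grows like $\exp\sum_{q}q(d-q)t_{q}$. Hence, up to the factor $\Pi$, the gaps $t_{q}$ of $\hS$ have the joint tails of independent exponential variables with rates $\kappa_{q}$.

\begin{cor}
\label{cor:moments}Let $n>d\geq2$ and let $\lambda_{1}\geq\dots\geq\lambda_{d}$ be the eigenvalues of $\hS$. For real numbers $s_{1},\dots,s_{d-1}$,
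\[
\E\prod_{q=1}^{d-1}(\lambda_{q}/\lambda_{q+1})^{s_{q}}<\infty\iff2s_{q}<\kappa_{q}\text{ for all }q.
\]
In particular, setting $\kappa\coloneqq n-d+2-\lceil n/d\rceil$, we have for $s>0$
\[
\E(\lambda_{1}/\lambda_{d})^{s}<\infty\iff2s<\kappa,
\]
\[
\E\lambda_{1}^{s}<\infty\iff2s<d\lfloor n/d\rfloor,\qquad\E\lambda_{d}^{-s}<\infty\iff2s<\frac{d\kappa}{d-1}.
\]
\end{cor}

For comparison, the condition number of a Gaussian sample covariance matrix has a moment of order $s$ iff $2s<n-d+1$ \cite{e-s}. In this sense Tyler's estimator loses exactly $\lceil n/d\rceil-1$ observations.

The difficult case of Theorem \ref{thm:fixed n} is when $n$ and $d$ have a common factor. Strictly semistable configurations then exist, with exactly $qn/d$ points in a $q$-dimensional subspace. The estimator is unbounded near them, and their codimension is smaller than $\kappa_{q}$. The theorem shows that they nevertheless contribute at most the factor $\Pi$. We do not track the dependence of the constants on $n$ and $d$.

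\subsection{Further relations to previous work}

The right hand side of \eqref{eq:sharp} is Field's saddlepoint approximation for M-estimators \cite{fi}. General theorems justifying it under regularity assumptions are given in \cite{j-w,a-f-r}, and we claim no novelty for the form of the approximation. We give a short direct proof, valid at every $\Sigma$, based on a Harnack inequality for $p_{n}$. Exponential tilting and its entropic interpretation are classical \cite{cs}. We use them in the form given by Andreasson, Berman and Svensson \cite[Section 5]{a-b-s}, who estimate the mass of a thickened zero set of a moment map in terms of the entropic distance to the measures with vanishing moment. They also compute integrability thresholds on $(\mathbb{CP}^{1})^{N}$ by counting how many points semistability allows to collide, and a count of this kind enters Section \ref{sec:fixed}.

Non-asymptotic and high-dimensional error bounds for Tyler's estimator are proved in \cite{du,s-w,f-m}. These concern its concentration near the true shape. To our knowledge, the order of decay of $p_{n}$ was previously known only in the two cases \eqref{eq:exact}. The proof of Lemma \ref{lem:bounded} combines Barthe's use of the Cauchy--Binet formula \cite{ba} with the idea of balancing across cuts, familiar from matrix scaling \cite{s-s}.

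\subsection{Organization of the paper}
\begin{itemize}
\item In Section \ref{sec:density} we relate the estimator to the zero set of the moment map and prove the Harnack inequality.
\item Section \ref{sec:large} treats the limit $n\rightarrow\infty$. We prove Theorem \ref{thm:large n} and analyze the rate function when $d=2$.
\item In Section \ref{sec:fixed} we prove Theorem \ref{thm:fixed n} and deduce the remaining statements above.
\item The appendix contains a deterministic lemma, needed for the factor $\Pi$ in the lower bound.
\end{itemize}

\section{\label{sec:density}Balanced configurations and the density of the estimator}

In this section we show that $p_{n}$ exists, and that its value at a point can be recovered from the probabilities of suitable sets.

\subsection{\label{subsec:Setup}Setup}

Let $G$ be the group of real $d\times d$ matrices of determinant $\pm1$. It acts on $X$, diagonally on $X^{n}$, and transitively on $\cS$ by $g\cdot\Sigma\coloneqq g\Sigma g^{T}$. We have $g_{*}\mu_{\Sigma}=\mu_{g\cdot\Sigma}$. Representing lines by unit vectors,
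\begin{equation}
\mu_{\Sigma}=\langle\Sigma^{-1}x,x\rangle^{-d/2}\mu_{0}.\label{eq:angular}
\end{equation}
We normalize the $G$-invariant measure on $\cS$ so that, in the chart $\mathfrak{p}\ni Y\mapsto e^{2Y}$, its Lebesgue density at $Y=0$ is $(2\pi)^{-r/2}$.

Any $\Sigma\in\cS$ can be written as $k\cdot e^{2H}$, where $k\in O(d)$ and $H=\diag(H_{1},\dots,H_{d})$ has trace zero and $H_{1}\geq\dots\geq H_{d}$. Then $t_{q}=H_{q}-H_{q+1}$, so that $H$ is determined by the gaps $t\in[0,\infty[^{d-1}$. We will repeatedly use the identities
\begin{equation}
\sum_{b>a}(H_{a}-H_{b})=\sum_{q\geq a}(d-q)t_{q},\qquad\sum_{a<b}(H_{a}-H_{b})=\sum_{q}q(d-q)t_{q}.\label{eq:sums}
\end{equation}
The image of the invariant measure under $\Sigma\mapsto t$ is a constant multiple of
\begin{equation}
\prod_{a<b}\sinh(H_{a}-H_{b})\,dt\label{eq:polar}
\end{equation}
(see \cite[Ch.~I, Thm 5.8]{he}).

When $d=2$ we identify $x\in\R$ with the line through $(x,1)$, and $\gamma\in\mathbb{H}$ with
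\[
\Sigma=\frac{1}{\im\gamma}\begin{pmatrix}|\gamma|^{2} & \re\gamma\\
\re\gamma & 1
\end{pmatrix}.
\]
Then $\mu_{\Sigma}$ is the Cauchy law with parameter $\gamma$, and $\hS$ corresponds to $\hat{\theta}_{n}$. For $\theta=i$ the gap $t=t_{1}$ is the hyperbolic distance from $\theta$ to $\gamma$, and $\chi=\sinh^{2}(t/2)$. Since $|Y|=t/\sqrt{2}$, our invariant measure is hyperbolic area divided by $4\pi$. The two meanings of $p_{n}$ thus agree.

\subsection{Preliminaries}

For $\boldsymbol{x}=(x_{1},\dots,x_{n})\in X^{n}$ set $\m_{n}(\boldsymbol{x})\coloneqq n^{-1}\sum_{i}\m(x_{i})$. Multiplying equation \eqref{eq:Tyler} by $g^{-1}$ on the left and by its transpose on the right shows that, for $g\in G$,
\begin{equation}
gg^{T}\text{ solves \eqref{eq:Tyler}}\iff\m_{n}(g^{-1}\boldsymbol{x})=0.\label{eq:moment zero}
\end{equation}
A configuration is called \emph{stable} if every subspace of dimension $v$, where $0<v<d$, contains fewer than $vn/d$ of its points. Stability is an open and $G$-invariant condition. For $n>d$ it holds for points in general position, and hence almost surely. We use the following existence theorem.

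\begin{thm*}[\cite{k-t}; see also \cite{ty,a-m-r}]
If $\boldsymbol{x}$ is stable, then \eqref{eq:Tyler} has a unique solution $\hS(\boldsymbol{x})$ in $\cS$.
\end{thm*}

By uniqueness, $\hS(g\boldsymbol{x})=g\cdot\hS(\boldsymbol{x})$. Given a stable configuration, write $\hS=k\cdot e^{2\hat{H}}$ as above and introduce the unit vectors
\begin{equation}
y_{i}\coloneqq k^{T}x_{i},\qquad u_{i}\coloneqq e^{-\hat{H}}y_{i}/|e^{-\hat{H}}y_{i}|.\label{eq:y and u}
\end{equation}
We denote their $b$-th coordinates by $y_{ib}$ and $u_{ib}$, and the projection onto the first $q$ coordinates by $P_{q}$. By \eqref{eq:moment zero}, $\sum_{i}u_{i}u_{i}^{T}=(n/d)\mathrm{Id}$. In particular,
\begin{equation}
\sum_{i=1}^{n}|P_{q}u_{i}|^{2}=\frac{qn}{d}.\label{eq:trace}
\end{equation}
Moreover, for all $b$ and $q$,
\begin{equation}
|y_{ib}|=\frac{e^{\hat{H}_{b}}|u_{ib}|}{|e^{\hat{H}}u_{i}|}\leq e^{\hat{H}_{b}-\hat{H}_{q}}\frac{|u_{ib}|}{|P_{q}u_{i}|}.\label{eq:y small}
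\end{equation}

\begin{lem}
\label{lem:count}For each $q$, at least $\lceil qn/d\rceil$ indices $i$ satisfy $|P_{q}u_{i}|\geq c_{0}\coloneqq(2nd)^{-1/2}$. As a consequence, $\hS$ is continuous on the set of stable configurations.
\end{lem}

\begin{proof}
If there are $M$ such indices, then \eqref{eq:trace} gives $qn/d\leq M+1/(2d)$. Since $qn-dM$ is an integer, $M\geq qn/d$.

Now let a sequence of stable configurations converge to a stable $\boldsymbol{x}$, and suppose that a gap $t_{q}$ of $\hS$ tends to infinity along a subsequence. We may assume that $k$ converges and that the set of indices above is constant. By \eqref{eq:y small}, at least $qn/d$ points of $\boldsymbol{x}$ then lie in a $q$-dimensional subspace, a contradiction. Hence $\hS$ stays in a compact set. Each of its limit points solves \eqref{eq:Tyler} for $\boldsymbol{x}$, and so equals $\hS(\boldsymbol{x})$.
\end{proof}

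\subsection{A Harnack inequality}

\begin{lem}
\label{lem:Harnack}The law of $\hS$ has a continuous, positive, $O(d)$-invariant density $p_{n}$. For all $g\in G$ and $\Sigma\in\cS$,
\begin{equation}
p_{n}(\Sigma)\leq\Vert g\Vert^{nd}\,p_{n}(g\cdot\Sigma),\label{eq:Harnack}
\end{equation}
where $\Vert g\Vert$ is the operator norm.
\end{lem}

\begin{proof}
Denote the law by $Q$. By equivariance, $g_{*}Q$ is the law of $\hS$ for a sample from $\mu_{gg^{T}}$. Formula \eqref{eq:angular} thus gives
\begin{equation}
\Vert g^{-1}\Vert^{-nd}Q\leq g_{*}Q\leq\Vert g\Vert^{nd}Q.\label{eq:quasi}
\end{equation}
Take a continuous probability density $\varphi_{\epsilon}$ on $G$, supported where $\Vert g^{\pm1}\Vert\leq e^{\epsilon}$. The convolution $Q_{\epsilon}\coloneqq\int g_{*}Q\,\varphi_{\epsilon}(g)dg$ has a continuous density $f_{\epsilon}$, and $e^{-nd\epsilon}Q\leq Q_{\epsilon}\leq e^{nd\epsilon}Q$. Hence $f_{\epsilon}\leq e^{nd(\epsilon+\epsilon')}f_{\epsilon'}$ everywhere, for all $\epsilon,\epsilon'>0$. It follows that $f_{\epsilon}$ converges locally uniformly to a density $p_{n}$ of $Q$, as $\epsilon\rightarrow0$. Now \eqref{eq:quasi} yields \eqref{eq:Harnack}, which implies both positivity and invariance.
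\end{proof}

We also write $p_{n}(t)$ for $p_{n}(e^{2H})$. Taking $g$ diagonal in \eqref{eq:Harnack} gives
\begin{equation}
|\log p_{n}(t)-\log p_{n}(t')|\leq nd\max_{a}|H_{a}-H_{a}'|.\label{eq:Lip}
\end{equation}

\begin{lem}
\label{lem:sets}Let $T\in[0,\infty[^{d-1}$, let $H$ be the corresponding diagonal matrix and let $\mathcal{K}\subset\cS$ be compact. With constants independent of $T$,
\begin{align}
p_{n}(T) & \leq Ce^{-\sum_{q}q(d-q)T_{q}}\,\Prob\big(t(\hS)\in T+[0,1]^{d-1}\big),\label{eq:upper by shell}\\
p_{n}(T) & \geq c\,\Prob\big(\hS(e^{-H}\boldsymbol{x})\in\mathcal{K}\big).\label{eq:lower by ball}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:polar} and \eqref{eq:sums}, the set where $t\in T+[0,1]^{d-1}$ has invariant measure at least $c\exp\sum_{q}q(d-q)T_{q}$. On this set $p_{n}\asymp p_{n}(T)$, by \eqref{eq:Lip}. This proves \eqref{eq:upper by shell}.

The event in \eqref{eq:lower by ball} is $\hS\in e^{H}\cdot\mathcal{K}$, and the measure of $e^{H}\cdot\mathcal{K}$ is independent of $H$. By the min-max principle, the eigenvalues of its elements are comparable to those of $e^{2H}$. So $p_{n}\asymp p_{n}(T)$ on this set as well.
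\end{proof}

\section{\label{sec:large}The entropic distance and the large $n$ limit}

In this section we prove Theorem \ref{thm:large n} and the first two items of Theorem \ref{thm:Cauchy}. Constants may depend on $d$ and $\Sigma$, but not on $n$.

\subsection{The rate function}

The following duality is standard (see \cite{cs}, and \cite[Section 5]{a-b-s} for moment maps).

\begin{lem}
\label{lem:tilt}The function $\Lambda(\beta)\coloneqq\log\int e^{\langle\beta,\m\rangle}d\mu_{\Sigma^{-1}}$ has a unique minimizer $\beta\in\mathfrak{p}$, and $I(\Sigma)=-\Lambda(\beta)$. The infimum in \eqref{eq:def I} is attained only at
\[
\nu\coloneqq e^{\langle\beta,\m\rangle+I(\Sigma)}\mu_{\Sigma^{-1}}.
\]
\end{lem}

\begin{proof}
For $\beta\neq0$ the function $\langle\beta,\m(u)\rangle=\langle\beta u,u\rangle$ takes both signs, since $\beta$ is trace-free. As $\mu_{\Sigma^{-1}}$ has full support, $\Lambda$ is strictly convex and tends to infinity at infinity. At its minimizer, the probability measure $\nu\coloneqq e^{\langle\beta,\m\rangle-\Lambda(\beta)}\mu_{\Sigma^{-1}}$ has vanishing moment. Any $\nu'$ with vanishing moment satisfies $D(\nu'|\mu_{\Sigma^{-1}})=D(\nu'|\nu)-\Lambda(\beta)$, and the lemma follows.
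\end{proof}

\begin{lem}
\label{lem:strict}If $\Sigma\neq\mathrm{Id}$, then $I(\Sigma)<D(\mu_{\Sigma}|\mu_{0})$.
\end{lem}

\begin{proof}
The measure $\mu_{0}$ competes in \eqref{eq:def I}. Pushing forward by $\Sigma^{1/2}$ shows that $D(\mu_{0}|\mu_{\Sigma^{-1}})=D(\mu_{\Sigma}|\mu_{0})$. So it suffices to show that $\nu\neq\mu_{0}$. If $\nu=\mu_{0}$, then $\langle\beta u,u\rangle-\frac{d}{2}\log\langle\Sigma u,u\rangle$ is constant on the unit sphere. Restrict to $u=\cos(\phi/2)v+\sin(\phi/2)v'$, where $v,v'$ are unit eigenvectors with eigenvalues $\lambda_{1}>\lambda_{d}$. The first term is a trigonometric polynomial of degree at most one in $\phi$. The second is a multiple of $\log(a+b\cos\phi)$ with $a>b>0$, whose second Fourier coefficient is non-zero. This is a contradiction.
\end{proof}

\subsection{Sharp asymptotics of the density}

For a unit vector $u$, the differential of $Y\mapsto\m(e^{-Y}u)$ at $Y=0$ is $-A(u)$, where $A(u)$ is the symmetric operator on $\mathfrak{p}$ given by
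\[
\langle A(u)Y,Y\rangle=2\big(|Yu|^{2}-\langle Yu,u\rangle^{2}\big).
\]
This vanishes only if $u$ is an eigenvector of $Y$. Since $\nu$ has full support, $A\coloneqq\int A(u)\,d\nu$ is positive definite. So is the covariance operator $V$ of $\m$ under $\nu$. We set
\begin{equation}
c(\Sigma)\coloneqq\det A/\sqrt{\det V}.\label{eq:c}
\end{equation}
We will use Stone's local limit theorem, in the following form.

\begin{thm*}[\cite{st}]
Let $S_{n}$ be the sum of $n$ independent copies of a centered random vector in $\R^{r}$ with non-singular covariance $V$. Assume that its characteristic function has modulus less than one away from the origin. Then, for every ellipsoid $B$,
\[
\Prob(S_{n}\in B)\sim(2\pi n)^{-r/2}(\det V)^{-1/2}|B|.
\]
\end{thm*}

The theorem applies to $\m$ under $\nu$. Indeed, for $\xi\neq0$ the function $\langle\xi,\m\rangle$ is real-analytic and non-constant, so its law has no atoms.

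\begin{prop}
\label{prop:sharp}The asymptotics \eqref{eq:sharp} hold for every $\Sigma\in\cS$.
\end{prop}

\begin{proof}
Set $g\coloneqq\Sigma^{1/2}$ and $\boldsymbol{v}\coloneqq g^{-1}\boldsymbol{x}$, which is a sample from $\mu_{\Sigma^{-1}}$. Write $\hS(\boldsymbol{v})=e^{2\hat{Y}}$. By \eqref{eq:moment zero}, $\hat{Y}$ is almost surely the unique zero in $\mathfrak{p}$ of
\[
F_{n}(Y)\coloneqq\m_{n}(e^{-Y}\boldsymbol{v}).
\]
The first two derivatives of $F_{n}$ are bounded on the unit ball, uniformly in $n$ and $\boldsymbol{v}$. Put $S_{n}\coloneqq nF_{n}(0)=\sum_{i}\m(v_{i})$. Fix $\epsilon\in]0,1]$, let $B_{\epsilon}\subset\mathfrak{p}$ be the closed ball of radius $\epsilon$, and consider the event $\mathcal{E}_{n}\coloneqq\{n\hat{Y}\in B_{\epsilon}\}$.

\emph{Step 1: Comparison with the density.} We have $\hS(\boldsymbol{x})=(ge^{\hat{Y}}g^{-1})\cdot\Sigma$. If $nY\in B_{\epsilon}$, then $\Vert ge^{\pm Y}g^{-1}\Vert\leq1+C\epsilon/n$. Hence \eqref{eq:Harnack} gives
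\begin{equation}
\Prob(\mathcal{E}_{n})=e^{O(\epsilon)}(2\pi)^{-r/2}n^{-r}|B_{\epsilon}|\,p_{n}(\Sigma).\label{eq:step1}
\end{equation}

\emph{Step 2: Tilting.} The density of $\mu_{\Sigma^{-1}}^{\otimes n}$ with respect to $\nu^{\otimes n}$ is $e^{-nI(\Sigma)-\langle\beta,S_{n}\rangle}$. On $\mathcal{E}_{n}$ we have $|S_{n}|=n|F_{n}(0)-F_{n}(\hat{Y})|\leq C\epsilon$. Thus
\begin{equation}
\Prob(\mathcal{E}_{n})=e^{-nI(\Sigma)+O(\epsilon)}\,\nu^{\otimes n}(\mathcal{E}_{n}).\label{eq:step2}
\end{equation}

\emph{Step 3: Linearization.} By Hoeffding's inequality, $\Vert n^{-1}\sum_{i}A(v_{i})-A\Vert\leq n^{-1/4}$ outside a set of $\nu^{\otimes n}$-measure $O(e^{-c\sqrt{n}})$. Outside that set,
\[
n\big(Y+A^{-1}F_{n}(Y)\big)=A^{-1}S_{n}+O(n^{-1/4})\quad\text{whenever }nY\in B_{\epsilon}.
\]
Fix $0<\epsilon'<\epsilon<\epsilon''$ and let $n$ be large. Taking $Y=\hat{Y}$ shows that $\mathcal{E}_{n}$ implies $S_{n}\in AB_{\epsilon''}$. Conversely, if $S_{n}\in AB_{\epsilon'}$, then $Y\mapsto Y+A^{-1}F_{n}(Y)$ maps $n^{-1}B_{\epsilon}$ into itself. By Brouwer's theorem $F_{n}$ has a zero in this ball, so that $\mathcal{E}_{n}$ holds. Applying Stone's theorem and then letting $\epsilon',\epsilon''\rightarrow\epsilon$, we get
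\begin{equation}
\nu^{\otimes n}(\mathcal{E}_{n})\sim(2\pi n)^{-r/2}c(\Sigma)|B_{\epsilon}|.\label{eq:step3}
\end{equation}

By \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}, every limit point of the ratio of the two sides of \eqref{eq:sharp} is $e^{O(\epsilon)}$. It remains to let $\epsilon\rightarrow0$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:large n}}

Only the statements about the LDP remain. By Proposition \ref{prop:sharp}, $-n^{-1}\log p_{n}\rightarrow I$ pointwise. By \eqref{eq:Lip}, the convergence is locally uniform and $I$ is continuous. This gives the large deviation lower bound for open sets and the upper bound for compact sets. The upper bound for closed sets, and the compactness of the sublevel sets of $I$, then follow from exponential tightness \cite[Lemma 1.2.18]{d-z}, which we now verify.

Suppose that $\hat{H}_{1}-\hat{H}_{d}\geq R$. By \eqref{eq:trace} with $q=1$, at least $n/(2d)$ indices satisfy $u_{i1}^{2}\geq1/(2d)$. By \eqref{eq:y small}, these indices satisfy $|\langle x_{i},v\rangle|\leq\sqrt{2d}\,e^{-R}$, where $v$ is the last column of $k$. At the cost of a larger constant, we may take $v$ from a fixed $e^{-R}$-net of the sphere with at most $Ce^{(d-1)R}$ points. For fixed $v$ we have $\mu_{0}\{|\langle x,v\rangle|\leq\delta\}\leq C\delta$. Hence, for large $R$,
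\[
\Prob(\hat{H}_{1}-\hat{H}_{d}\geq R)\leq Ce^{(d-1)R}\,2^{n}\,(Ce^{-R})^{n/(2d)}.
\]
The exponential rate of decay of the right hand side in $n$ tends to infinity with $R$, as required. \qed

\subsection{\label{subsec:Cauchy rate}The rate function in the Cauchy case}

Let $d=2$ and $\theta=i$. In the coordinate $u=(\cos(\phi/2),\sin(\phi/2))$ on $X$, the functions $\langle\beta,\m\rangle$ are the linear combinations of $\cos\phi$ and $\sin\phi$. For the line through $(x-\re\gamma,\im\gamma)$ we have $e^{-i\phi}=(x-\gamma)/(x-\bar{\gamma})$. Up to a rotation, this line is the image of the line through $(x,1)$ under $\Sigma^{-1/2}$. By Lemma \ref{lem:tilt}, the definitions \eqref{eq:I Cauchy} and \eqref{eq:def I} therefore agree. So Theorem \ref{thm:large n} contains Conjecture \ref{conj:aoo} and item (1) of Theorem \ref{thm:Cauchy}. We turn to item (2).

Take $\Sigma=\diag(e^{t},e^{-t})$. The symmetry $\phi\mapsto-\phi$ shows that
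\[
I=-\log\min_{b\in\R}M(b),\qquad M(b)\coloneqq\frac{1}{2\pi}\int_{0}^{2\pi}\frac{e^{b\cos\phi}\,d\phi}{\cosh t+\sinh t\cos\phi}.
\]
The mean of $\log(\cosh t+\sinh t\cos\phi)$ over the circle is $\log\cosh^{2}(t/2)$. Thus $D(\mu_{\Sigma}|\mu_{0})=\log(1+\chi)$, and Lemma \ref{lem:strict} gives $I(\chi)<\log(1+\chi)$ for $\chi>0$.

Under $\mu_{\Sigma^{-1}}$ the variable $\cos\phi$ has the law of
\[
\frac{e^{-t}z_{1}^{2}-e^{t}z_{2}^{2}}{e^{-t}z_{1}^{2}+e^{t}z_{2}^{2}},
\]
where $z_{1},z_{2}$ are independent standard Gaussians. This expression decreases with $t$, and it is centered when $t=0$. Hence $M'(0)\leq0$, so the minimum of $M$ is attained at some $b\geq0$. For each $b\geq0$, $M(b)$ is non-increasing in $t$. It follows that $I$ is non-decreasing.

For small $\chi$, put $\rho\coloneqq\tanh(t/2)$, so that $1-\rho^{2}=(1+\chi)^{-1}$. The density of $\mu_{\Sigma^{-1}}$ is the Poisson kernel $1+2\sum_{j\geq1}(-\rho)^{j}\cos j\phi$. Expanding the exponential gives
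\[
M(2s)=1+s^{2}-2\rho s+\tfrac{1}{4}s^{4}-\rho s^{3}+\rho^{2}s^{2}+O\big((|s|+\rho)^{6}\big).
\]
The minimum is attained at $s=\rho+O(\rho^{3})$ and equals $1-\rho^{2}+\rho^{4}/4+O(\rho^{6})$. This is the stated expansion.

For large $\chi$, fix $\delta\in]0,1[$. The density of $\mu_{\Sigma^{-1}}$ is at least $e^{-t}$. Considering the arc where $\cos\phi\geq1-\delta$, we get for all $b\geq0$
\[
M(b)\geq\max\big\{ e^{-b},c_{\delta}e^{(1-\delta)b-t}\big\}\geq c_{\delta}e^{-t/(2-\delta)},
\]
with $c_{\delta}\in]0,1]$. On the arc where $\cos\phi\geq-1+\delta$ the density is at most $1/(\delta\sinh t)$. Hence
\[
M(t/2)\leq e^{-(1-\delta)t/2}+\frac{e^{t/2}}{\delta\sinh t}.
\]
Letting first $t\rightarrow\infty$ and then $\delta\rightarrow0$ gives $I\sim t/2\sim\frac{1}{2}\log\chi$. This proves item (2).

\section{\label{sec:fixed}Unstable configurations and two-sided bounds for fixed $n$}

In this section we prove Theorem \ref{thm:fixed n}. Constants now depend only on $n$ and $d$.

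\subsection{Setup}

Write $\ell\coloneqq\gcd(n,d)$, $n=\ell n'$ and $d=\ell d'$, and set $q_{j}\coloneqq jd'$ for $0\leq j\leq\ell$. The indices $q_{1},\dots,q_{\ell-1}$ will be called \emph{critical}. They are the $q\in\{1,\dots,d-1\}$ for which $qn/d$ is an integer. Thus $M_{q}\coloneqq\lceil qn/d\rceil$ equals $N_{q}-1$ if $q$ is critical and $N_{q}$ otherwise. The set $\{q_{j-1}+1,\dots,q_{j}\}$ will be called the $j$-th \emph{block}.

We fix $T\in[0,\infty[^{d-1}$, with corresponding diagonal matrix $H$, and set
\[
\Psi\coloneqq\sum_{q=1}^{d-1}(d-q)N_{q}T_{q},\qquad\tau_{j}\coloneqq\min_{1\leq l\leq j}T_{q_{l}}\quad(1\leq j<\ell).
\]
Note that $n-d$ divides $d$ iff $n'-d'=1$. In that case $\ell=n-d$ and $\Pi(T)=\prod_{j<\ell}(1+\tau_{j})$. We have to show that $p_{n}(T)\asymp\Pi(T)e^{-\Psi}$.

\subsection{The upper bound}

\begin{prop}
\label{prop:upper}$p_{n}(T)\leq C\,\Pi(T)e^{-\Psi}$.
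\end{prop}

\begin{proof}
We bound the probability in \eqref{eq:upper by shell}. Consider a stable configuration with $t(\hS)\in T+[0,1]^{d-1}$. Then $\hat{H}-H$ is bounded, so \eqref{eq:y small} holds with $H$ in place of $\hat{H}$, up to a constant factor.

\emph{Step 1: Discrete data.} Order the points by the first $q$ for which $|P_{q}u_{i}|\geq c_{0}$. This relabelling costs a factor $n!$ in the probability. By Lemma \ref{lem:count},
\[
|P_{a(i)}u_{i}|\geq c_{0},\qquad a(i)\coloneqq\min\{q\colon i\leq M_{q}\}.
\]
For $1\leq j<\ell$, choose an index $i_{j}$ maximizing $|P_{q_{j}}u_{i}|$ among all $i>jn'$. The maximum is non-zero. Otherwise $n-jn'$ points would lie in a subspace of dimension $d-q_{j}$, contrary to stability. Define $\sigma_{j}\in\Z_{\geq0}$ by
\[
e^{-\sigma_{j}-1}<|P_{q_{j}}u_{i_{j}}|\leq e^{-\sigma_{j}}.
\]
Since the $u_{i}$ are unit vectors and $q_{j}n/d=jn'$, the identity \eqref{eq:trace} can be rewritten as
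\begin{equation}
\sum_{i\leq jn'}|u_{i}-P_{q_{j}}u_{i}|^{2}=\sum_{i>jn'}|P_{q_{j}}u_{i}|^{2}\leq ne^{-2\sigma_{j}}.\label{eq:flux}
\end{equation}
There are boundedly many choices of the $i_{j}$. We fix them, fix $\sigma=(\sigma_{j})$, and denote the corresponding event by $\mathcal{E}_{\sigma}$.

\emph{Step 2: Confinement to boxes.} Set
\[
s_{ab}\coloneqq\max\{\sigma_{j}\colon a\leq q_{j}<b\},
\]
where the maximum of the empty set is $0$. By \eqref{eq:flux}, $|u_{ib}|\leq\sqrt{n}\,e^{-s_{a(i)b}}$. Let $L_{i}$ be the largest of $H_{a(i)}$ and the numbers $H_{q_{j}}-\sigma_{j}$ for which $i_{j}=i$. Then \eqref{eq:y small} gives $|y_{ib}|\leq Ce^{H_{b}-L_{i}-s_{a(i)b}}$. If $H_{b}>L_{i}$, then $b<a(i)$ and $s_{a(i)b}=0$, and we use $|y_{ib}|\leq1$ instead. In both cases
\begin{equation}
|y_{ib}|\leq Cw_{ib},\qquad w_{ib}\coloneqq\exp\big(-(L_{i}-H_{b})_{+}-s_{a(i)b}\big).\label{eq:box}
\end{equation}

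\emph{Step 3: Averaging over the rotation.} For $a<b$ set $\eta_{ab}\coloneqq\exp(-(H_{a}-H_{b})-s_{ab})\leq1$. The numbers $w_{ib}$ are non-increasing in $b$. Moreover, $\eta_{ab}w_{ia}\leq w_{ib}$ for $a<b$, because
\[
(L_{i}-H_{b})_{+}\leq(L_{i}-H_{a})_{+}+H_{a}-H_{b},\qquad s_{a(i)b}\leq s_{a(i)a}+s_{ab}.
\]
Consequently, \eqref{eq:box} remains true, with $dC$ in place of $C$, when $y_{i}$ is replaced by $hy_{i}$ for any $h$ in
\[
\mathcal{N}\coloneqq\{h\in O(d)\colon|h_{ba}|\leq\eta_{ab}\text{ for all }a<b\}.
\]
The entries below the diagonal are local coordinates on $O(d)$ at the identity. Hence $\mathcal{N}$ has Haar measure at least $c\prod_{a<b}\eta_{ab}$.

Let $k'$ be Haar distributed in $O(d)$ and independent of the sample. Consider the event that $|(k'x_{i})_{b}|\leq dCw_{ib}$ for all $i$ and $b$. It occurs whenever $\mathcal{E}_{\sigma}$ holds and $k'\in\mathcal{N}k^{T}$. On the other hand, its probability is at most $C'\prod_{i,b}w_{ib}$. Indeed, the $k'x_{i}$ are independent and uniform, and if a unit vector lies in a centered box, then so does the radius ending at it. Fubini's theorem thus gives
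\begin{equation}
\Prob(\mathcal{E}_{\sigma})\leq C\prod_{i,b}w_{ib}\Big/\prod_{a<b}\eta_{ab}.\label{eq:Fubini}
\end{equation}

\emph{Step 4: The exponent.} Let $l_{iq}$ be the length of the part of $[H_{q+1},H_{q}]$ lying below $L_{i}$. Since $L_{i}\leq H_{1}$, we have $(L_{i}-H_{b})_{+}=\sum_{q<b}l_{iq}$. Now $l_{iq}=T_{q}$ for all $i\leq M_{q}$. If $q=q_{j}$, then the further index $i=i_{j}$ satisfies
\[
l_{iq}\geq(T_{q}-\sigma_{j})_{+}=T_{q}-\sigma_{j}+(\sigma_{j}-T_{q})_{+}.
\]
Since $d-q_{j}=d'(\ell-j)$, it follows that
\[
\sum_{i,b}(L_{i}-H_{b})_{+}=\sum_{q}(d-q)\sum_{i}l_{iq}\geq\Psi+d'\sum_{j<\ell}(\ell-j)\big((\sigma_{j}-T_{q_{j}})_{+}-\sigma_{j}\big).
\]
Next, $s_{ab}$ depends only on the blocks containing $a$ and $b$. Each block has $d'$ elements and contains $a(i)$ for exactly $n'$ indices $i$. Hence
\[
\sum_{i,b}s_{a(i)b}-\sum_{a<b}s_{ab}=(n'-d')\,d'\sum_{1\leq j\leq l<\ell}\max(\sigma_{j},\dots,\sigma_{l}).
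\]
Inserting these two relations and \eqref{eq:sums} into \eqref{eq:Fubini}, and then using \eqref{eq:upper by shell}, we arrive at
\[
p_{n}(T)\leq Ce^{-\Psi}\sum_{\sigma\in\Z_{\geq0}^{\ell-1}}e^{-d'E(\sigma)},
\]
where
\[
E(\sigma)\coloneqq\sum_{j<\ell}(\ell-j)(\sigma_{j}-T_{q_{j}})_{+}+\sum_{1\leq j\leq l<\ell}\big((n'-d')\max(\sigma_{j},\dots,\sigma_{l})-\sigma_{j}\big).
\]
All the terms of $E(\sigma)$ are non-negative. If $n'-d'\geq2$, then $E(\sigma)\geq\sum_{j}\sigma_{j}$ and the sum over $\sigma$ is bounded. If $n'-d'=1$, then for $j\leq l$
\[
\sigma_{l}-T_{q_{j}}\leq(\sigma_{l}-\sigma_{j})_{+}+(\sigma_{j}-T_{q_{j}})_{+}\leq E(\sigma).
\]
Thus $E(\sigma)\geq\ell^{-1}\sum_{l}(\sigma_{l}-\tau_{l})_{+}$, and the sum over $\sigma$ is at most $C\prod_{l}(1+\tau_{l})=C\,\Pi(T)$.
\end{proof}

\subsection{The lower bound from a stable configuration}

From now on we represent $x_{1},\dots,x_{n}$ by independent standard Gaussian vectors $z_{1},\dots,z_{n}$. Set $N_{d}\coloneqq n$ and $a_{i}\coloneqq\min\{q\colon i\leq N_{q}\}$.

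\begin{lem}
\label{lem:stable}There is a stable configuration of vectors $u_{1}^{*},\dots,u_{n}^{*}$ such that $u_{ib}^{*}=0$ whenever $b<a_{i}$.
\end{lem}

\begin{proof}
Choose the remaining entries algebraically independent over $\mathbb{Q}$, and view the $u_{i}^{*}$ as the columns of a matrix. Suppose that the columns indexed by $J$ span a subspace of dimension $v$, with $0<v<d$. By algebraic independence, $v$ is the largest number of non-zero entries in these columns, no two of which share a row or a column. By K\"onig's theorem, all the non-zero entries in these columns can therefore be covered by a total of $v$ rows and columns.

Let $q$ be the last row that does not belong to the cover. Then the cover contains the last $d-q$ rows, and all columns $i\in J$ with $i\leq N_{q}$. There are thus at most $v-(d-q)$ such columns, and
\[
|J|\leq(n-N_{q})+\big(v-(d-q)\big).
\]
If $q<d$, then $n-N_{q}<(d-q)n/d$, which gives $|J|<vn/d$. If $q=d$, then $|J|\leq v<vn/d$.
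\end{proof}

\begin{prop}
\label{prop:lower}$p_{n}(T)\geq c\,e^{-\Psi}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:count}, there are $\epsilon>0$ and a compact set $\mathcal{K}\subset\cS$ with the following property: every configuration whose entries are within $\epsilon$ of the $u_{ib}^{*}$ is stable, and has its estimator in $\mathcal{K}$. Consider the event that, for all $i$ and $b$,
\[
\big|z_{ib}-e^{H_{b}-H_{a_{i}}}u_{ib}^{*}\big|\leq\epsilon\,e^{-(H_{a_{i}}-H_{b})_{+}}.
\]
On this event the entries of $e^{H_{a_{i}}}e^{-H}z_{i}$ are within $\epsilon$ of those of $u_{i}^{*}$. Hence $\hS(e^{-H}\boldsymbol{x})\in\mathcal{K}$. Since $u_{ib}^{*}=0$ for $b<a_{i}$, the event is a box contained in a bounded set which is independent of $T$. By \eqref{eq:sums}, its probability is therefore at least
\[
c\exp\Big(-\sum_{i}\sum_{b>a_{i}}(H_{a_{i}}-H_{b})\Big)=c\,e^{-\Psi}.
\]
We conclude by \eqref{eq:lower by ball}.
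\end{proof}

\subsection{The logarithmic factors}

Assume now that $n'=d'+1$ and $\ell\geq2$, so that $n=d+\ell$. The factor $\Pi$ comes from configurations close to a direct sum of $\ell$ simplices, one for each block. For $c\in\R^{d}$, denote by $\Vert c\Vert_{l}$ the largest modulus of a coordinate of $c$ in the $l$-th block. Let $e_{1},\dots,e_{d}$ be the standard basis. The following lemma is proved in the appendix.

\begin{lem}
\label{lem:bounded}There are a positive integer $\sigma_{*}$ and a compact set $\mathcal{K}_{0}\subset\cS$ with the following property. Let $\sigma_{1}\geq\dots\geq\sigma_{\ell-1}\geq\sigma_{*}$, and let $c_{1},\dots,c_{\ell}\in\R^{d}$ satisfy
\begin{enumerate}
\item $1\leq c_{jb}\leq2$ for $b$ in the $j$-th block;
\item $\Vert c_{j}\Vert_{l}\leq2e^{-\sigma_{\min(j,l)}}$ for $l\neq j$;
\item $\Vert c_{j}\Vert_{l}\geq e^{-\sigma_{\min(j,l)}}$ for $|l-j|=1$.
\end{enumerate}
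If the configuration $(e_{1},\dots,e_{d},c_{1},\dots,c_{\ell})$ is stable, then its estimator lies in $\mathcal{K}_{0}$.
\end{lem}

\begin{prop}
\label{prop:log}$p_{n}(T)\geq c\,\Pi(T)e^{-\Psi}$.
\end{prop}

\begin{proof}
By \eqref{eq:Lip} we may assume that $T_{q}\geq\sigma_{*}$ for all $q$.

\emph{Step 1: The first $d$ points.} Let $Z$ be the matrix with columns $z_{1},\dots,z_{d}$. Consider the event that
\begin{equation}
|z_{ab}-\delta_{ab}|\leq(2d)^{-1}e^{-(H_{a}-H_{b})_{+}},\qquad1\leq a,b\leq d.\label{eq:basis}
\end{equation}
Its probability is at least $c\exp(-\sum_{q}q(d-q)T_{q})$. On this event both $Z$ and $B\coloneqq e^{-H}Ze^{H}$ are within $1/2$ of the identity in operator norm. Conditionally on such a $Z$, the vectors $\zeta_{j}\coloneqq Z^{-1}z_{d+j}$, $1\leq j\leq\ell$, are independent, and their densities are bounded below on $[0,2]^{d}$. As a configuration of lines,
\begin{equation}
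e^{-H}\boldsymbol{x}=B\,(e_{1},\dots,e_{d},e^{-H}\zeta_{1},\dots,e^{-H}\zeta_{\ell}).\label{eq:normal form}
\end{equation}

\emph{Step 2: The last $\ell$ points.} Call $\sigma\in\Z^{\ell-1}$ \emph{admissible} if it is non-increasing and $\sigma_{*}\leq\sigma_{j}\leq\tau_{j}$ for all $j$. Given an admissible $\sigma$, put
\[
L_{1}\coloneqq H_{1},\qquad L_{j}\coloneqq H_{q_{j-1}}-\sigma_{j-1}\quad(j\geq2),\qquad c_{j}\coloneqq e^{L_{j}}e^{-H}\zeta_{j}.
\]
Since $\sigma_{j-1}\leq T_{q_{j-1}}$, we have $H_{b}\leq L_{j}$ for $b>q_{j-1}$. Let $\mathcal{F}_{\sigma}$ be the event that \eqref{eq:basis} holds and that $\omega_{jb}\leq\zeta_{jb}\leq2\omega_{jb}$ for all $j$ and $b$, where
\[
\omega_{jb}\coloneqq\begin{cases}
1 & \text{if }b\leq q_{j-1},\\
e^{H_{b}-L_{j}} & \text{if }q_{j-1}<b\leq q_{j},\\
e^{H_{b}-L_{j}-\sigma_{j}} & \text{if }b>q_{j}.
\end{cases}
\]

On $\mathcal{F}_{\sigma}$ the vectors $c_{j}$ satisfy the conditions of Lemma \ref{lem:bounded}. For the blocks $l\geq j$ this is immediate. If $b$ lies in a block $l<j$, then $e^{L_{j}-H_{b}}\leq c_{jb}\leq2e^{L_{j}-H_{b}}$. For $l=j-1$ we have $L_{j}-H_{b}\leq-\sigma_{l}$, with equality at $b=q_{l}$. For $l<j-1$ we have
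\[
L_{j}-H_{b}\leq H_{q_{j-1}}-H_{q_{l}}\leq-T_{q_{l}}\leq-\sigma_{l}.
\]
The lemma and \eqref{eq:normal form} thus show that, almost surely on $\mathcal{F}_{\sigma}$, the matrix $\hS(e^{-H}\boldsymbol{x})$ lies in a compact set $\mathcal{K}$ which is independent of $T$ and $\sigma$.

\emph{Step 3: The probability of $\mathcal{F}_{\sigma}$.} Since all $\omega_{jb}\leq1$, the conditional probability of $\mathcal{F}_{\sigma}$ given \eqref{eq:basis} is at least $c\prod_{j,b}\omega_{jb}$. In this product, $\sigma_{j}$ enters through a factor $e^{-(d-q_{j})\sigma_{j}}$ from $\zeta_{j}$ and a factor $e^{(d-q_{j})\sigma_{j}}$ from $\zeta_{j+1}$. These cancel. By \eqref{eq:sums},
\[
-\sum_{j,b}\log\omega_{jb}=\sum_{b>1}(H_{1}-H_{b})+\sum_{1\leq j<\ell}\,\sum_{b>q_{j}}(H_{q_{j}}-H_{b})=\sum_{q}(d-q)\big(1+\lfloor q/d'\rfloor\big)T_{q}.
\]
As $N_{q}=q+\lfloor q/d'\rfloor+1$, we obtain $\Prob(\mathcal{F}_{\sigma})\geq c\,e^{-\Psi}$.

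\emph{Step 4: Summation.} The events $\mathcal{F}_{\sigma}$ are pairwise disjoint. Indeed, if $j$ is the first place where two sequences differ, then they give the same $L_{j}$. They therefore give disjoint ranges for $\zeta_{jd}$, because $2<e$.

Since $\tau_{j}$ is non-increasing in $j$, the decreasing rearrangement of any integer point of $\prod_{j}[\sigma_{*},\tau_{j}]$ is admissible. Hence there are at least $c\prod_{j}(1+\tau_{j})=c\,\Pi(T)$ admissible sequences. Summing over them and applying \eqref{eq:lower by ball} proves the proposition.
\end{proof}

\subsection{Conclusion of the proofs of Theorems \ref{thm:fixed n} and \ref{thm:Cauchy}}

The upper bound in Theorem \ref{thm:fixed n} is Proposition \ref{prop:upper}. The lower bound is Proposition \ref{prop:log} when $n'-d'=1$ and $\ell\geq2$. In all other cases $\Pi=1$, and it is Proposition \ref{prop:lower}.

When $d=2$ we have $N_{1}=\lfloor n/2\rfloor+1$ and $1+\chi=\cosh^{2}(t/2)\asymp e^{t}$. Moreover, $\Pi=1+t$ if $n=4$, and $\Pi=1$ otherwise. This gives item (3) of Theorem \ref{thm:Cauchy}. The rest of that theorem was proved in Section \ref{subsec:Cauchy rate}. \qed

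\subsection{Proof of Corollary \ref{cor:moments}}

By Theorem \ref{thm:fixed n} and \eqref{eq:polar}, the Lebesgue density of $t(\hS)$ is at most $C\,\Pi(t)e^{-\sum_{q}\kappa_{q}t_{q}}$. It is comparable to this function where all $t_{q}\geq1$. Since $\Pi\geq1$ has polynomial growth and $\lambda_{q}/\lambda_{q+1}=e^{2t_{q}}$, the first assertion follows.

Next, $N_{q}-q=\lfloor q(n-d)/d\rfloor+1$. This is non-decreasing in $q$ and equals $\lfloor n/d\rfloor$ for $q=1$. The integer $\kappa_{q}$ exceeds $q(d-q)(n-d)/d$, and hence exceeds $(d-1)(n-d)/d$. The least integer with the latter property is $\kappa_{d-1}=\kappa$. Thus $\kappa_{q}\geq\kappa$ for all $q$. Since $\det\hS=1$, the three particular cases correspond to $s_{q}=s$, $s_{q}=s(d-q)/d$ and $s_{q}=sq/d$. The strongest condition is obtained for $q=d-1$, $q=1$ and $q=d-1$, respectively. \qed

\subsection{Proof of Corollary \ref{cor:Cauchy}}

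We have $\im\gamma\leq\im\theta+|\gamma-\theta|$, with equality on the vertical ray above $\theta$. So the infimum of $\chi$ is $\chi_{\epsilon}$, both on the open set $\{|\gamma-\theta|>\epsilon\}$ and on its closure. The first assertion now follows from the LDP and item (2) of Theorem \ref{thm:Cauchy}.

For the second assertion we may take $\theta=i$. Set $N\coloneqq\lfloor n/2\rfloor+1\geq2$. Since $1+\chi=|\gamma+i|^{2}/(4\im\gamma)$, the Lebesgue density of $\hat{\theta}_{n}$ is comparable to
\[
(\im\gamma)^{N-2}|\gamma+i|^{-2N},
\]
multiplied by $\log(2+\chi)$ if $n=4$. Integrating in polar coordinates, the moment of order $s$ is finite iff $\int_{1}^{\infty}R^{s-N-1}dR<\infty$, that is, iff $s<N$. The logarithm does not affect this condition. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:bounded}}

For positive weights $\alpha_{1},\dots,\alpha_{d}$ and $\gamma_{1},\dots,\gamma_{\ell}$, set
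\[
S\coloneqq\diag(\alpha)+\sum_{j}\gamma_{j}c_{j}c_{j}^{T},\qquad\Phi\coloneqq\log\det S-\frac{d}{n}\Big(\sum_{b}\log\alpha_{b}+\sum_{j}\log\gamma_{j}\Big).
\]
Let $U$ be the $d\times\ell$ matrix with entries $U_{bj}\coloneqq c_{jb}\sqrt{\gamma_{j}/\alpha_{b}}$. By the Cauchy--Binet formula, $\det S=\Delta\prod_{b}\alpha_{b}$, where
\[
\Delta\coloneqq\sum_{|R|=|J|}\det(U_{R,J})^{2}\geq1.
\]
Here the sum runs over all square minors of $U$, with rows $R$ and columns $J$, including the empty one. Put $\xi_{b}\coloneqq\gamma_{j}/\alpha_{b}$ for $b$ in the $j$-th block. Since $d/n=d'/n'=1-1/n'$,
\begin{equation}
\Phi=\log\Delta-\frac{1}{n'}\sum_{b}\log\xi_{b}.\label{eq:Phi}
\end{equation}
In particular, $\Phi$ is convex in the logarithms of the weights.

Equation \eqref{eq:Tyler} expresses $\hS$ as such a matrix $S$, in which each vector $v$ of the configuration has the weight $(d/n)/(v^{T}\hS^{-1}v)$. Differentiating $\log\det S$ shows that these weights are a critical point of $\Phi$, and hence a minimizer. We fix these weights. Since the $c_{j}$ are bounded, it is enough to show that the weights are all comparable to each other.

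\emph{Step 1: Weights in the same block.} Comparison with the weights that are all equal to $1$ gives $\Phi\leq C$. Consider a minor of the unweighted matrix $(c_{jb})$ for which $R$ consists of one row from the $j$-th block for each $j\in J$. Its diagonal entries lie in $[1,2]$, and the others have modulus at most $2e^{-\sigma_{*}}$. Choose $\sigma_{*}$ so large that all such minors are at least $1/2$. Keeping only the corresponding terms of $\Delta$, we get
\[
\Phi\geq-\log4+\sum_{j=1}^{\ell}\bigg(\log\Big(1+\sum_{b}\xi_{b}\Big)-\frac{1}{n'}\sum_{b}\log\xi_{b}\bigg),
\]
where the inner sums run over the $j$-th block. The $j$-th summand is at least the maximum minus the mean of the $n'$ numbers consisting of $0$ and the $\log\xi_{b}$. It follows that $\xi_{b}\asymp1$ for all $b$. By \eqref{eq:Phi}, we then have $\Delta\leq C$. In particular, all the entries of $U$ are bounded, and
\begin{equation}
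|U_{bj}|\asymp|c_{jb}|\sqrt{\gamma_{j}/\gamma_{l}}\quad\text{for }b\text{ in the }l\text{-th block}.\label{eq:entries}
\end{equation}

\emph{Step 2: Weights in different blocks.} Choose $(R,J)$ at random, with probability $\det(U_{R,J})^{2}/\Delta$. By \eqref{eq:Phi}, the vanishing of the derivatives of $\Phi$ means that
\[
\Prob(b\in R)=1/n',\qquad\Prob(j\in J)=d'/n'.
\]
Let $\Omega$ be a non-empty proper subset of $\{1,\dots,\ell\}$, and let $\widetilde{\Omega}$ be the union of the corresponding blocks. The integer
\[
W\coloneqq|J\cap\Omega|-|R\cap\widetilde{\Omega}|
\]
has mean zero, and $|W|\leq\ell$. Hence
\begin{equation}
\Prob(W>0)\leq\ell\,\Prob(W<0).\label{eq:balance}
\end{equation}

Set $\Gamma\coloneqq\min_{l\in\Omega}\gamma_{l}/\max_{l\notin\Omega}\gamma_{l}$. Let $j$ be the largest index such that exactly one of $j$ and $j+1$ lies in $\Omega$, where $1\leq j<\ell$. Any pair of indices separated by $\Omega$ has its smaller member at most $j$. Since $\sigma$ is non-increasing, condition (2) and \eqref{eq:entries} show that every entry of $U$ with row in $\widetilde{\Omega}$ and column outside $\Omega$ has modulus at most $Ce^{-\sigma_{j}}\Gamma^{-1/2}$. If $W<0$, then each term in the expansion of $\det U_{R,J}$ contains such an entry. Thus
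\[
\Prob(W<0)\leq Ce^{-2\sigma_{j}}/\Gamma.
\]
On the other hand, condition (3) for the pair $j,j+1$ yields an entry of $U$, with column in $\Omega$ and row outside $\widetilde{\Omega}$, of modulus at least $ce^{-\sigma_{j}}\Gamma^{1/2}$. This entry is a minor with $W=1$, so that
\[
\Prob(W>0)\geq ce^{-2\sigma_{j}}\Gamma.
\]
By \eqref{eq:balance}, $\Gamma\leq C$.

Finally, sort the $\gamma_{l}$ in decreasing order and let $\Omega$ run through the initial segments. This shows that consecutive weights $\gamma_{l}$ are comparable. Together with Step 1, it follows that all the weights are comparable. \qed

\end{document}
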